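# Azon's generalised Fermat equations via even Frey curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azon has stated two theorems, each in two parts, on generalised Fermat equations of signatures $(p,p,5)$ and $(5,5,p)$. We prove three of the four assertions for every prime $p\ge13$, in place of $p>71$ and $p>41$, and show that the fourth is false. We use Darmon's even Frey curves, whose reduction types can be read from their equations. Keeping track of local types and signs reduces the elimination step to linear systems in at most eight unknowns, which we treat by hand.

*Keywords:* generalised Fermat equation, Darmon's program, definite quaternion algebras.

## 1. Introduction

### The generalised Fermat equation

An integer solution $(a,b,c)$ of a generalised Fermat equation is *non-trivial* if $abc\neq0$, and *primitive* if $\gcd(a,b,c)=1$. The following results contain Theorem 1.1 and Theorem 1.2(1) of Azon [Az], stated there for $p>71$ and $p>41$ respectively.

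**Theorem 1.1.** *Let $p\ge13$ be prime.*

1. *No primitive non-trivial solution of $7x^p+y^p=3z^5$ has $10\mid xy$.*
2. *If $1\le i\le4$ and $j\in\{3,4\}$, then $7x^p+2^i5^jy^p=3z^5$ has no primitive non-trivial solution.*

**Theorem 1.2.** *Let $p\ge13$ be prime. No primitive non-trivial solution of $x^5+7y^5=z^p$ has $10\mid z$.*

The remaining assertion, [Az, Theorem 1.2(2)], is that $x^5+7y^5=2^i5^jz^p$ has no primitive non-trivial solution for $p>41$, $1\le i\le4$ and $2\le j\le4$. **This is false for every $p$**, because
$$3^5+7\cdot1^5=2\cdot5^3\cdot1^p.$$
For this solution the invariant $\nu_2$ of [Az] equals $-2$, a value not covered by the conductor table used in that proof. We make no claim about the other eleven pairs $(i,j)$.

### The modular method and Darmon's program

Darmon [Da] constructed even and odd Frey varieties for both signatures, and applied the Skinner–Wiles theorem to the even ones. His program was developed by Billerey, Chen, Dieulefait and Freitas [BCDF], by Chen and Koutsianas [CK], and by Golfieri and Pacetti [GP]. Multiplicative reduction at wild primes for related families is studied in [CPV].

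Azon's Diophantine proofs use the odd varieties. Their conductors are found with cluster pictures, including recent results in residue characteristic $2$. Magma then treats spaces of newforms of dimensions $680$ and $471$.

### Our contribution

We make two changes. First, we use the even curves for both signatures. They have equations $y(y+G)=(t-1)H$, which show their nodal reduction even at $2$.

Second, we impose the local types and Atkin–Lehner signs before computing any form. The relevant forms become functions on a tree with at most three orbits of vertices. For Theorem 1.2, the elimination consists of three linear equations.

The curves and the modularity argument are Darmon's. Deducing irreducibility from a supercuspidal prime, and finiteness from toric uniformisation, follows [BCDF] and [Az]. Computing on definite quaternion algebras is classical (see [DV]), as is the use of harmonic cochains, familiar from the work of Drinfeld and Bertolini–Darmon. No result of [Az] is used.

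## 2. Background and notation

Let $\zeta=e^{2\pi\sqrt{-1}/5}$ and $K=\mathbb Q(\sqrt5)$. Put
$$\varphi=\tfrac{1+\sqrt5}{2},\qquad \omega=\zeta+\zeta^{-1}=\varphi-1,\qquad \tau=\zeta-\zeta^{-1},\qquad \mathfrak r=(\sqrt5).$$
Thus $\tau^2=-(\varphi+2)$. Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^2$, and let $\operatorname{Tr}=1+\sigma+\sigma^2+\sigma^3$. The primes $2,3,7$ are inert in $\mathbb Q(\zeta)$. We write $\chi_\ell$ for the $\ell$-adic cyclotomic character and $G_{\mathfrak q}$ for a decomposition group. A *newform* is a Hilbert newform over $K$ of parallel weight $2$ and trivial character.

We need the following special cases of [SW, §4.5, Theorem A] and [BD, Théorème 3.2.2].

**Theorem 2.1 (Skinner–Wiles).** *Let $\rho:G_K\to\mathrm{GL}_2(\overline{\mathbb Q}_5)$ be continuous, irreducible and finitely ramified, with determinant $\chi_5$. Suppose that $\bar\rho^{\rm ss}\simeq1\oplus\bar\chi_5$ and that $\rho|_{G_{\mathfrak r}}$ is an extension of $1$ by $\chi_5$. Then $\rho$ arises from a newform.*

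**Theorem 2.2 (Breuil–Diamond).** *Let $p\ge7$. Let $\bar\rho:G_K\to\mathrm{GL}_2(\overline{\mathbb F}_p)$ arise from a newform and be irreducible over $K(\zeta_p)$. Let $\Sigma$ be a finite set of primes containing those above $p$ and those where $\bar\rho$ ramifies. For $\mathfrak q\in\Sigma$, let $\rho_{\mathfrak q}$ lift $\bar\rho|_{G_{\mathfrak q}}$ with determinant $\chi_p$, and suppose it is crystalline of weights $\{0,1\}$ if $\mathfrak q\mid p$. Then $\bar\rho$ arises from a newform unramified outside $\Sigma$ which has, at each $\mathfrak q\in\Sigma$, the inertial type and monodromy operator of $\rho_{\mathfrak q}$.*

We also recall toric uniformisation [Gr]. Suppose a curve over $K_{\mathfrak q}$ has nodal reduction with rational components. Its Jacobian is then a torus modulo the lattice $H_1$ of the dual graph. The valuations of the periods are integer combinations of the thicknesses of the nodes. If Frobenius acts on $H_1$ by $\epsilon_{\mathfrak q}=\pm1$, we call the reduction *toric of sign $\epsilon_{\mathfrak q}$*. For a Jacobian with real multiplication, each $2$-dimensional $\lambda$-adic representation is then an extension of $1$ by $\chi_\ell$, twisted by the unramified character of that sign.

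## 3. Construction of the Frey curves

For $n\in\{1,2\}$ and $t\in\mathbb Q\setminus\{0,1\}$, consider
$$C_n(t):\quad y^2+G_ny+(1-t)H_n=0,$$
where
$$G_1=x^3-5x^2+5x,\quad H_1=x,\qquad G_2=x^3+2tx^2-2tx-t^2,\quad H_2=tx^2(t-x^2).$$
The discriminants $2^{-12}\operatorname{disc}(G_n^2-4(1-t)H_n)$ are
$$\Delta_1=5^5t^2(1-t)^4,\qquad \Delta_2=5^5t^{18}(1-t)^4.$$
Let $J$ be the Jacobian of this genus $2$ curve.

**Lemma 3.1.** *The ring $\mathcal O_K$ acts on $J$ over $K$, and $\operatorname{Gal}(K/\mathbb Q)$ conjugates this action non-trivially. Moreover, $J(\mathbb Q)$ has a point of order $5$.*

*Proof.* The genus $4$ curve $X:w^5(u-t)=t^{2n-2}u^n(u-1)$ has the involution $\iota(u,w)=(t/u,t^{n-1}/w)$, with two fixed points. Its quotient is $C_n(t)$, by the formulas
$$\begin{aligned}
n=1:&\quad x=2-w-w^{-1},& y&=(w-1)(u-1)/w^3;\\
n=2:&\quad x=(w^3+tu)/(w^2+uw),& y&=x^2(w+t/w-x-t).
\end{aligned}$$
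Pullback identifies $J$ with the identity component of the $\iota$-invariants of $\operatorname{Jac}X$. If $[\zeta]$ denotes $w\mapsto\zeta w$, then $[\zeta]+[\zeta]^{-1}$ commutes with $\iota$ and gives the required action of $\omega$.

Finally, $(u-1)(u-t)/u$ descends to $C_n(t)$. Its divisor there is $5(Q_1-Q_0)$, where $Q_1$ and $Q_0$ are the images of the points $u=1$ and $u=0$. ∎

We obtain a compatible system $\rho_\lambda:G_K\to\mathrm{GL}_2(K_\lambda)$ with cyclotomic determinant [Ri]. The torsion point gives
$$\bar\rho_{\mathfrak r}^{\rm ss}\simeq1\oplus\bar\chi_5.\tag{3.1}$$

From now on $p\ge13$, and $(a,b,c)$ is a counterexample to Theorem 1.1(1), Theorem 1.1(2) or Theorem 1.2. We call these **Cases I, II and III**.

The three terms of the equation are pairwise coprime. Indeed, a prime dividing all three divides two of $a,b,c$. Its fifth power then divides every term, so it divides the third variable too.

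- In Cases I and II, take $n=1$, $q=3$ and $1-t=B/(3c^5)$, where $B$ is the summand on the left divisible by $5$.
- In Case III, take $n=2$, $q=7$ and $t=-a^5/(7b^5)$, so that $1-t=c^p/(7b^5)$.

In every case $v_5(1-t)\ge3$, $v_q(t)<0$ and $5\nmid v_q(t)$.

## 4. Reduction types

**Proposition 4.1.** *Let $\mathfrak q$ be a prime of $K$, with valuation $v$.*

1. *If $v(1-t)>0$, the reduction of $J$ is toric of sign $+1$.*
2. *If $n=1$ and $v(t)>0$, it is toric, of sign $+1$ if $\zeta\in K_{\mathfrak q}$ and $-1$ otherwise.*
3. *In the remaining cases it is good if $5\mid v(t)$. If $5\nmid v(t)$, inertia acts in $\rho_\lambda$, for $\lambda$ of different residue characteristic, by $\psi\oplus\psi^{-1}$ with $\psi$ of order $5$.*

*In (1) and (2), if $\mathfrak q\ne\mathfrak r$, every thickness is a multiple of $v(t(1-t))$.*

*Proof.* (1) We have $G_1=x(x-\sqrt5\varphi)(x-\sqrt5\omega)$, and $G_2(x)=-G_1(1-x)$ at $t=1$. If $\mathfrak q\ne\mathfrak r$, the special fibre $y(y+G_n)=0$ therefore consists of two rational curves crossing at three rational points.

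At $\mathfrak r$, put $y=5\sqrt5\,Y$, and $x=\sqrt5X$ or $1-\sqrt5X$ for $n=1$ or $2$. Since $v_5(1-t)\ge3$ and $\sqrt5$ now divides $H_n$, the fibre is $Y\bigl(Y\pm X(X-\varphi)(X-\omega)\bigr)=0$. This has the same shape.

(2) Here $\mathfrak q\ne\mathfrak r$. The fibre at $t=0$ is parametrised by $x=2-w-w^{-1}$, $y=w^3-w^2$, and
$$y(w)-y(1/w)=(w-1)(w^5+1)/w^3.$$
So it has two nodes, with branches $w=-\zeta^{\pm1}$ and $w=-\zeta^{\pm2}$.

In (1) and (2), with $\mathfrak q\neq\mathfrak r$, regard $\delta=1-t$, respectively $\delta=t$, as a formal parameter. Near a node the family is $XY=g(\delta)$. It is smooth wherever $\delta\ne0$, so $g$ is a unit times a power of $\delta$. This proves the claim on thicknesses.

(3) For our values of $t$, the primes $2$ and $\mathfrak r$ fall under (1) or (2). If $v(t)=0$, then $\Delta_n$ is a unit. Otherwise put $\delta^5=t$ and $x=\delta^{2n-1}X$. After division by an even power of $\delta$, the sextic $G_n^2-4(1-t)H_n$ reduces to $X^6+4X$ or $4X^5+1$.

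Thus the reduction is good over $K_{\mathfrak q}(\delta)$, which is unramified if $5\mid v(t)$. Otherwise inertia acts on the special fibre through an automorphism of order $5$ with quotient of genus $0$. Its eigenvalues in $\rho_\lambda$ are primitive fifth roots of unity with product $1$. ∎

## 5. Properties of the 2-dimensional representations

Fix $\mathfrak p\mid p$ and put $\bar\rho=J[\mathfrak p]\otimes\overline{\mathbb F}_p$.

**Proposition 5.1.** *The representation $\bar\rho$ arises from a newform $\Pi$, unramified outside $2q\mathfrak r\cdot7$, with the following properties.*

1. *At $q$ it is supercuspidal, with inertia characters of order $5$. At $\mathfrak r$ it is Steinberg with $a_{\mathfrak r}=1$.*
2. *In Cases I and III it is unramified at $2$, with $a_2\equiv\pm5$ and $a_2\equiv5$ respectively. In Case II it is Steinberg at $2$, with $a_2=1$.*
3. *In Cases I and II it is Steinberg at $7$, with $a_7=\pm1$. In Case II, $a_7=-1$.*
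4. *Its eigenvalues at the two primes above $11$ are congruent to $(m\pm m'\sqrt5)/2$, for a pair in the following table.*

| $m$ | $-11,\ 9$ | $-6$ | $-1$ | $4$ | $24$ |
|---|---|---|---|---|---|
| $\lvert m'\rvert$ | $1$ | $0,2$ | $1,3,5$ | $0,2,4$ | $0$ |

*Proof. Irreducibility.* Since $q^2\equiv-1\pmod5$, Frobenius at $q$ exchanges $\psi$ and $\psi^{-1}$. Hence $\rho_{\mathfrak r}$ and $\bar\rho$ are absolutely irreducible on $G_q$. If $\bar\rho$ became reducible over $K(\zeta_p)$, it would be induced from the quadratic subextension $K(\sqrt{\pm p})$. But $q$ splits there, since every element of $\mathbb F_q$ is a square in $\mathbb F_{q^2}$. This contradicts irreducibility on $G_q$.

*Modularity.* Theorem 2.1 applies to $\rho_{\mathfrak r}$, by (3.1) and Proposition 4.1(1).

*Level lowering.* Consider a toric prime other than $\mathfrak r$, $7$ and, in Case II, $2$. There $p\mid v(t(1-t))$, so the periods are units times $p$-th powers. The extension class of $\bar\rho$ is therefore a Kummer class of units. It lifts to a Kummer class of units in characteristic $0$, giving an unramified lift away from $p$ and a crystalline lift above $p$.

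Apply Theorem 2.2 with these lifts, and with $\rho_{\mathfrak p}$ at the other bad primes and primes above $p$. At a toric prime $\mathfrak q\nmid p$, the Frobenius trace of $\bar\rho$ is $\epsilon_{\mathfrak q}(N\mathfrak q+1)$. As $p\nmid2(N\mathfrak q+1)$ for $\mathfrak q=2,\mathfrak r,7$, this gives the signs in (1)–(3).

*Traces above $11$.* If the reduction is toric, both traces are $12$. If it is good, they are conjugate elements $(m\pm m'\sqrt5)/2$ of $\mathcal O_K$, by Lemma 3.1. They are congruent to $12$ modulo $\sqrt5$ by (3.1). Thus $m\equiv4\pmod5$ and $m\equiv m'\pmod2$. The Weil bound $|m|+|m'|\sqrt5\le4\sqrt{11}$ gives the table. ∎

## 6. Solving the equations

### 6.1. Passing to a tree

Let $D=\mathbb Q(\zeta)\oplus\mathbb Q(\zeta)\mathbf i$, with $\mathbf i^2=-q$ and $\mathbf i\zeta=\zeta^{-1}\mathbf i$. This totally definite quaternion algebra over $K$ has discriminant $q\mathfrak r$ and maximal order $\mathcal O=\mathbb Z[\zeta]\oplus\mathbb Z[\zeta]\mathbf i$. Put $\Gamma=\mathcal O[1/10q]^\times$. It acts on the $5$-regular tree $\mathcal T$ of $\mathrm{PGL}_2(K_2)$ and, if $q=3$, on $\mathbb P=\mathbb P^1(\mathbb F_{49})$.

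Reduction modulo $\mathbf i$ maps $\mathcal O_q^\times$ onto the cyclic group $\mathbb F_{q^4}^\times/\mathbb F_{q^2}^\times$ of order $q^2+1$. Hence $D_q^\times/K_q^\times$ has a dihedral quotient of order $10$. Let it act on
$$R=\mathbb Z[\zeta]\otimes\overline{\mathbb F}_p,$$
with rotations acting by powers of $\zeta$ and $\mathbf i$ by $\sigma^2$. The element $\tau$ acts trivially, as does every unit congruent to a scalar modulo $\mathbf i$. The two eigenspaces of $\sqrt5$ in $R$ are the two irreducible $2$-dimensional representations of the dihedral group.

**Lemma 6.1.** *There is a non-zero $\Gamma$-equivariant function $f$, with values in one of these eigenspaces, of the following kind.*

- *In Case III it is defined on the vertices of $\mathcal T$, and has adjacency eigenvalue $5$.*
- *In Case I it is defined on $\{\text{vertices}\}\times\mathbb P$, and has adjacency eigenvalue $\lambda=\pm5$.*
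- *In Case II it is defined on $\{\text{oriented edges}\}\times\mathbb P$ and is harmonic: reversing an edge changes its sign, and its values on the edges leaving a vertex sum to $0$.*

*In Cases I and II, put $\varepsilon=-a_7$. For $\kappa\in\mathcal O$ of reduced norm $7$ or $14$,*
$$f(\kappa e,\operatorname{im}\kappa)=\varepsilon\,\kappa f(e,\ker\kappa),\tag{6.1}$$
*with image and kernel taken modulo $7$. The Hecke operators $T,T'$ above $11$ act on $f$ with the eigenvalues of Proposition 5.1(4).*

*Proof.* Transfer $\Pi$ to $D^\times$ by Jacquet–Langlands [JL]. The component at $\mathfrak r$ is trivial. The component at $q$ is induced from a tame character of order $5$ on units [BH, §§54–56], so it is one of our two representations.

Take the new vectors at all other primes. By strong approximation, and because $K$ has narrow class number $1$, the resulting vector-valued form is determined by its restriction to the stated set. A Steinberg new vector is a function on oriented edges with sum zero at each vertex, and reversal multiplies it by $-a_{\mathfrak q}$. At $2$ this gives harmonicity. At $7$ it gives (6.1), since $\kappa$ carries the edge labelled $\ker\kappa$ to the reverse of the edge labelled $\operatorname{im}\kappa$.

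Finally, scale the form to be integral and non-zero modulo a prime above $p$, and reduce. ∎

Given $s^2=-q$ in $K_2$ or $\mathbb F_{49}$, we let $(a+b\mathbf i)+(c+d\mathbf i)\tau$ act on the projective line by
$$z\longmapsto\frac{(a+bs)z-(\varphi+2)(c+ds)}{(c-ds)z+a-bs}.\tag{6.2}$$
View the vertices of $\mathcal T$ as discs in $K_2$, with ring of integers $\mathfrak o$. Put $P_1=\omega+2\mathfrak o$ and $P_2=\mathfrak o$. The element $\zeta=(\omega+\tau)/2$ acts by $z\mapsto\omega-4/(z+\omega)$. It fixes $P_1$ and cyclically permutes its five neighbours, one of which is $P_2$.

We extend $\sigma$ to $D$ by $\sigma\mathbf i=\mathbf i$. It then acts on $\mathcal T$ and $\mathbb P$, with $\sigma^2$ acting as $\mathbf i$.

### 6.2. Proof of Theorem 1.2

Here $q=7$. Choose $s\equiv11\pmod{64}$, and put $P_3=1+2\mathfrak o$ and $\mu=(1+\mathbf i)/2$. The neighbours of $P_2$ are $P_1$, $\mu^{\pm1}P_2$, $P_3$ and $\tau P_3$.

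The elements $\mu$ and $\tau$ act trivially on $R$. So does $\zeta$, since the kernel in the cyclic group of order $50$ is its subgroup of order $10$. Now let
$$\gamma=2(\varphi+2)+(3\varphi-1-\omega\mathbf i)\tau,\qquad \gamma'=\tau\,\sigma(\gamma)\,\tau^{-1}.$$
In the coordinate $(z-1)/2$, the matrix of $\gamma/4$ is integral, has determinant $2(\varphi+2)$, and is congruent to $\left(\begin{smallmatrix}\varphi&0\\ \varphi&0\end{smallmatrix}\right)$ modulo $2$. Hence $\gamma\in\Gamma$, and $\gamma^{\pm1}P_3$ are the discs $\mp1+4\mathfrak o$. Since $\tau\sigma$ acts by $z\mapsto-\sqrt5/\sigma(z)$, the remaining two subdiscs $\pm\sqrt5+4\mathfrak o$ of $P_3$ are $\gamma'^{\pm1}P_3$.

Modulo $\mathbf i$, the element $\gamma$ is proportional to $3+\tau$, and $(3+\tau)^{10}=-(\varphi+\tau)^5\notin\mathbb F_{49}$. So $\gamma$ acts on $R$ by a primitive fifth root of unity, and $\gamma'$ by its square. The sum $\gamma+\gamma^{-1}+\gamma'+\gamma'^{-1}$ therefore acts by $-1$.

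With $f_k=f(P_k)$, the eigenvalue equations are
$$5f_1=5f_2,\qquad 5f_2=f_1+2f_2+2f_3,\qquad 5f_3=f_2-f_3.$$
They force $f_1=f_2=f_3=0$. The union of these three orbits is closed under adjacency, so it contains every vertex. Thus $f=0$, a contradiction. ∎

### 6.3. The Hecke operators for $q=3$

Normalise the action on $R$ so that $\zeta\in D$ acts by multiplication by $\zeta$. The operators
$$S=T+T',\qquad U=\sqrt5\,(T-T')$$
commute with $\sigma$, where $\sqrt5$ acts through $R$. Since $\sigma$ exchanges the two eigenspaces in $R$, we may replace $f$ by the non-zero function $f+\sigma f$. Changing the sign of $m'$ if necessary, we have
$$f(\sigma e,\sigma z)=\sigma f(e,z),\qquad Sf=mf,\qquad Uf=5m'f.$$

In (6.2), take $s\equiv\sqrt5\pmod4$ in $K_2$, and $s=2$ in $\mathbb F_{49}$. We use the following elements.

| Element | Reduced norm | Action on $R$ |
|---|---|---|
| $\nu=(-1+\mathbf i)/2,\quad \mu=(\sqrt5+\mathbf i)/2$ | $1,\quad 2$ | $1,\quad1$ |
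| $2+\mathbf i,\quad \kappa=\varphi+(\omega^2+\mathbf i)\tau$ | $7,\quad14$ | $1,\quad\zeta^4$ |
| $\alpha=1+\tau,\quad \beta=\varphi^2\mathbf i+\tau$ | $3+\varphi,\quad2\varphi^2(3+\varphi)$ | $\zeta^4,\quad1$ |
| $\alpha'=\varphi+\tau,\quad \beta'=\omega\mathbf i+\tau$ | $\varphi^2(4-\varphi),\quad2(4-\varphi)$ | $\zeta^3,\quad1$ |

**Action on the tree.** Let $e_0$ be the edge from $P_1$ to $P_2$, and put $e_l=\zeta^{-l}e_0$. In the coordinate $\xi=(z-\omega)/2$ modulo $2$, the edges $e_0,\dots,e_4$ point to $\infty,\omega,1,\varphi,0$. Let $E_0,\dots,E_4$ be the edges from $P_2$ towards $z\equiv\omega,\varphi,1,\infty,0$.

The elements $\tau,\alpha,\alpha'$ fix every $e_l$. On the indices of the $E_l$, the maps $\nu,\tau,\sigma$ act as $(0\,2\,1)$, $(1\,2)(3\,4)$ and $(3\,4)$. The edge $\mu E_4$ is the reverse of $E_3$. The element $2+\mathbf i$ fixes $P_1$, $P_2$ and $E_3$.

Each of $\kappa,\beta,\beta'$ sends $P_1$ to $P_2$. Substitution in (6.2) gives:

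| | Map on directions | Images of $e_0,\dots,e_4$ |
|---|---|---|
| $\kappa$ | $\omega+\varphi/(1+\omega\xi)$ | $E_0,E_4,E_1,E_3,E_2$ |
| $\beta$ | $\omega+\varphi/(\xi+\omega)$ | $E_0,E_3,E_1,E_2,E_4$ |
| $\beta'$ | $\omega+\varphi/(\xi+\varphi)$ | $E_0,E_2,E_4,E_3,E_1$ |

**Action on $\mathbb P$.** Write elements of $\mathbb F_{49}^\times$ as $[a,b]=2^a\varphi^b$, with $a$ modulo $3$ and $b$ modulo $16$. Then
$$\nu[a,b]=[a+1,b],\quad \mu[a,b]=[a,b+6],\quad \tau[a,b]=[2-a,5-b],\quad \sigma[a,b]=[a,7b+1].$$
So every point is equivalent under $\langle\nu,\tau,\sigma\rangle$ to $0$, $1$ or $\omega=[0,15]$. The pair (kernel, image) is $(0,\infty)$ for $2+\mathbf i$ and $(1,-1)$ for $\kappa$.

The $\zeta$-orbit of $\infty$ is $\infty,\omega,\sigma\omega,\sigma^3\omega,\sigma^2\omega$. For $z_k=\zeta^k\cdot1$ we find:

| $k$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $z_k$ | $[0,0]$ | $[2,15]$ | $[1,5]$ | $[1,11]$ | $[0,13]$ |
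| $\beta z_k$ | $[0,6]$ | $[1,5]$ | $[2,15]$ | $0$ | $[0,12]$ |
| $\beta\tau z_k$ | $[1,12]$ | $[0,0]$ | $[2,11]$ | $[0,9]$ | $[2,10]$ |
| $\beta' z_k$ | $[1,7]$ | $[0,10]$ | $[2,4]$ | $[0,2]$ | $[0,8]$ |
| $\beta'\tau z_k$ | $[2,0]$ | $[0,4]$ | $[1,0]$ | $[2,6]$ | $[2,1]$ |

**Hecke operators.** Modulo $3+\varphi$, the images of $1\pm\tau$ are the two eigenlines of $\tau$. The image of $\beta$ equals its kernel, and is not one of these lines because $\mathbf i$ exchanges them. The group $\langle\zeta,\tau\rangle$ permutes the other ten lines transitively.

Hence $Tf(e,z)=\sum_g g\,f(g^{-1}e,g^{-1}z)$, where $g$ runs over $1\pm\tau$, $\zeta^{-k}\beta$ and $\zeta^{-k}\tau\beta$. The same argument applies to $T'$. For $e=P_1$ or $e=e_l$ we obtain
$$\begin{aligned}
Tf(e,1)&=\zeta^4f(e,\infty)+\zeta f(e,\sigma z_1)+\Sigma_\beta(e),\\
T'f(e,1)&=\zeta^3f(e,\sigma^2z_3)+\zeta^2f(e,\sigma^3z_3)+\Sigma_{\beta'}(e),
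\end{aligned}\tag{6.3}$$
where
$$\Sigma_\beta(e)=\sum_{k=0}^4\zeta^{-k}\bigl(f(\beta\zeta^ke,\beta z_k)+f(\beta\zeta^ke,\beta\tau z_k)\bigr).$$

### 6.4. Proof of Theorem 1.1(1)

Every vertex is equivalent to $P_1$ or $P_2$. So $f$ is determined by
$$u=f(P_1,\infty),\quad w=f(P_2,0),\quad v=f(P_1,1),\quad x=f(P_2,1),\quad y=f(P_2,\omega).$$
Here $u,w$ are $\sigma$-invariant, hence scalars. Relation (6.1) gives $x=\varepsilon\zeta\sigma^2v$, and $u=w=0$ if $\varepsilon=-1$. With $y=\zeta\eta$, the adjacency equations become
$$\begin{aligned}
\lambda u&=w+\operatorname{Tr}\eta,&\lambda v&=\varepsilon(1+\omega\sigma^2)v+(1+\zeta^4\sigma)\eta,\\
\lambda w&=3u+2w,&\lambda\eta&=u+(1+\varepsilon\sigma^2)(1+\zeta^3\sigma^3)v.
\end{aligned}\tag{6.4}$$
In particular $\sigma^2\eta=\varepsilon\eta$. This leaves eight unknowns if $\varepsilon=1$ and six if $\varepsilon=-1$. The determinant is $(\lambda-2)F_\varepsilon(\lambda)$, where
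$$\begin{aligned}
F_+&=\lambda^7-4\lambda^6-12\lambda^5+52\lambda^4+29\lambda^3-165\lambda^2+40\lambda+5,\\
F_-&=\lambda^5+6\lambda^4+7\lambda^3-8\lambda^2-10\lambda+3.
\end{aligned}$$
We have
$$F_+(5)=2\cdot5\cdot1033,\quad F_+(-5)=-2\cdot3^4\cdot5\cdot97,\quad F_-(5)=3\cdot41\cdot61,\quad F_-(-5)=-397.$$
Only five primes $p\ge13$ remain. Each divides its determinant exactly once, so the solution of (6.4) modulo $p$ is unique up to scaling. By (6.3),
$$\begin{aligned}
Tf(P_1,1)&=\zeta^4u+\zeta^2w+\zeta^3\sigma v+\bigl(2\zeta^4+(1+\zeta+\zeta^2)\sigma^3\bigr)x+\bigl(1+\zeta^3+(\zeta+\zeta^3)\sigma\bigr)y,\\
T'f(P_1,1)&=(\sigma^2+\zeta\sigma^3)v+\bigl(1+\zeta^3+(\zeta+\zeta^3+\zeta^4)\sigma+\zeta\sigma^2\bigr)x+(\zeta^2+\zeta^4\sigma+\sigma^2+\zeta^2\sigma^3)y.
\end{aligned}$$
Write $v=\sum_{k=0}^4v_k\zeta^k$, and similarly for $\eta$. In $Sf(P_1,1)=mv$, subtract the coefficient of $\zeta^3$ from that of $\zeta$:
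$$m(v_1-v_3)=v_4-v_2+\varepsilon(v_1-2v_2+v_4)-3\eta_1+\eta_2+3\eta_3-\eta_4.$$
The solutions of (6.4) and the resulting values of $m$ are as follows.

| $p$ | $(v_k)$ | $(\eta_k)$ | $m\bmod p$ |
|---|---|---|---|
| $1033$ | $(316,102,118,34,325)$ | $(837,29,0,0,29)$ | $-87$ |
| $97$ | $(21,1,-10,0,-13)$ | $(0,3,16,16,3)$ | $-40$ |
| $41;\ 61$ | $(-275,35,232,-5,13)$ | $(0,-35,1602,-1602,35)$ | $-15;\ -17$ |
| $397$ | $(-25,-15,38,-5,7)$ | $(0,15,-92,92,-15)$ | $19$ |

None is congruent to $-11,-6,-1,4,9$ or $24$. This contradicts Proposition 5.1(4). ∎

### 6.5. Proof of Theorem 1.1(2)

Now $f$ is harmonic and $\varepsilon=1$. Put
$$g_l=f(e_l,1),\qquad \operatorname{st}(z)=\bigl(f(E_0,z),\dots,f(E_4,z)\bigr).$$
Equivariance and reversal give
$$f(e_0,z_k)=\zeta^kg_k,\qquad f(E_l,z)=-f(e_0,2^lz)\quad(l\le2),\qquad f(E_4,z)=-f(E_3,\mu z).\tag{6.5}$$

Applying (6.1) to $\kappa$ yields
$$\operatorname{st}(-1)=\zeta^4(g_0,g_2,g_4,g_3,g_1).$$
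Compare this with (6.5), using $-1=\sigma^2z_0$, $-2=\sigma^2\tau z_2$ and $-4=\tau z_4$. Together with harmonicity, this gives
$$g_0=-\zeta\sigma^2g_0,\qquad g_2=-\zeta^4\sigma^2g_2,\qquad g_4=0,\qquad g_3=-g_0-g_1-g_2.$$
Next, $2\omega=\sigma^3\tau z_3$ and $4\omega=z_1$. So (6.5) and harmonicity give
$$\operatorname{st}(\omega)=-\zeta(h,r,g_1,\sigma^2r,\sigma^2g_1),\qquad r=\zeta^3\sigma^3g_3,\qquad h=-(1+\sigma^2)(g_1+r).$$

Applying (6.1) to $2+\mathbf i$ gives $f(E_3,\infty)=f(E_3,0)$, whereas $\tau$ and (6.5) give the opposite sign. Both values vanish. The first three entries of $\operatorname{st}(0)$ are equal, so harmonicity gives $\operatorname{st}(0)=0$. Harmonicity at $(P_1,\infty)$ then gives $\operatorname{Tr}h=0$, that is, $\sigma h=-h$.

Consequently $f$ is determined by seven scalars $c_1,\dots,c_7$:
$$\begin{aligned}
g_0&=c_1(1-\zeta)+c_2(\zeta^2-\zeta^4),\qquad g_2=c_3(1-\zeta^4)+c_4(\zeta-\zeta^3),\\
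g_1&=c_5(1-\zeta^3)+c_6(\zeta-\zeta^3)+c_7(\zeta^2-\zeta^3)+(c_2+c_3+c_5)(\zeta^4-\zeta^3).
\end{aligned}$$
Write $Tg_l$ for $Tf(e_l,1)$. Substituting the values of $\operatorname{st}$ into (6.3), we find
$$\begin{aligned}
Tg_0&=(\sigma^2-\zeta)(g_1+g_3)+\zeta^3(\sigma-\sigma^3)g_1+(1+\zeta^3)\sigma g_2+(\zeta^4\sigma-\zeta^2\sigma^3)g_3,\\
Tg_1&=\sigma^2(g_0+g_2)-(\omega\sigma^2+\sigma^3)g_1+\zeta^4\sigma g_2+\zeta^3\sigma g_3+(\zeta^3+\zeta^4)h,\\
Tg_2&=(\sigma^2-\zeta^4)(g_1+g_3)+(\zeta^3+\zeta^4)\sigma g_0+\zeta^3\sigma g_2+(\sigma-\zeta^4\sigma^3)g_3+(1-\zeta^4)h,\\
T'g_0&=(\zeta+\zeta^3)\sigma^3g_2+(1+\zeta)(\sigma^3-\sigma-\zeta+\zeta^4\sigma^2)g_3,\\
T'g_1&=\zeta\sigma^3g_0+(1-\sigma-\zeta^3\sigma^2)g_1+(1+\zeta)\sigma^2g_2+\zeta^3\sigma^3g_3+(\zeta-\zeta^4)h,\\
T'g_2&=(1+\zeta)\bigl(\sigma^3g_0+(\sigma^2-\zeta^3)g_1\bigr)+(\zeta^3\sigma^3-\zeta\sigma)g_1+(\zeta\sigma^3-1)g_2+(1-\zeta^4\sigma^2)g_3.
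\end{aligned}$$
Thus $S$ and $U$ act on the column vector $(c_k)$ by
$$S=\begin{pmatrix}
-3&0&-3&2&0&3&2\\
-1&-1&3&4&2&3&0\\
-3&2&-2&0&2&0&-2\\
-1&4&1&0&2&1&2\\
2&0&2&-1&-1&-1&1\\
3&1&2&-1&3&2&-1\\
-2&-1&-5&1&-2&-1&2
\end{pmatrix},$$
$$U=\begin{pmatrix}
-1&-4&-3&-8&-6&-1&-8\\
3&7&-1&-6&-2&-7&4\\
-7&0&-6&10&2&2&6\\
-11&0&-3&10&-4&1&8\\
0&2&4&1&1&1&3\\
9&-15&-4&-13&-9&-4&-17\\
-2&3&3&3&6&1&-2
\end{pmatrix}.$$
We have $\det(X-S)=\Phi(X)$ and $\det(5X-U)=625\,\Psi(X)$, where
$$\begin{aligned}
\Phi&=X^7+3X^6-53X^5-77X^4+846X^3+21X^2-2808X+234,\\
\Psi&=125X^7-125X^6-1475X^5-475X^4+4760X^3+6105X^2+1620X-486.
\end{aligned}$$
So $p$ divides both $\Phi(m)$ and $\Psi(m')$. Since $\Psi(0)=-2\cdot3^5$, we have $m'\ne0$, which excludes $m=24$. The other values of $\Psi$ are:

| $k$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|
| $\Psi(k)$ | $13\cdot773$ | $18454$ | $-26811$ | $312314$ | $3661489$ |
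| $\Psi(-k)$ | $-11$ | $-1786$ | $-123471$ | $-1385126$ | $-7857211$ |

If $m=-11$ or $9$, then $m'=\pm1$, so $p=13$ or $773$. Neither divides $\Phi(-11)=-7856505$ or $\Phi(9)=3335895$. Finally,
$$\Phi(-6)=2\cdot3^2\cdot5\cdot83,\qquad \Phi(-1)=5\cdot439,\qquad \Phi(4)=-2\cdot3\cdot5\cdot61,$$
and none of $83$, $439$, $61$ divides an entry of the table. This contradiction completes the proof. ∎

**Remark 6.2.** The arithmetic above was done by hand, and the last two subsections check each other. By level raising at $2$, the eigenvector modulo $1033$ of §6.4 should reappear in §6.5. Indeed, $\Phi(-87)\equiv0\pmod{1033}$.
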